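\documentclass[prd,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\begin{document}

\title{Stable matter creation in scalar-tensor $f(R,T_{\mu\nu}T^{\mu\nu})$ gravity:\\ a sharp bound and exact $\Lambda$CDM cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work, we determine how much matter Energy-Momentum-Squared gravity (EMSG) can create without becoming unstable, for an arbitrary potential of its scalar-tensor representation. We first obtain the sound speed of the coupled fluid, scalar and metric perturbations. On the branch that contains General Relativity, we then prove that a weighted mean of $\Gamma/3H$, where $\Gamma$ is the creation rate, cannot exceed $w/(1+w)$ for a fluid with $p=w\rho$, apart from an initial term that decays with the expansion. The bound is sharp, and it excludes stable de Sitter solutions in which dust is created at a constant rate. Next, we show that a dust creation history with $0<\Gamma<3H$ is compatible with stability, a bounded positive $f_R$, and the exact $\Lambda$CDM Hubble function at all redshifts if and only if $3H-\Gamma$ is integrable at the Big Bang and $\Gamma a^3$ is integrable in the far future. For every such history we construct the potential, and we prove that the sound speed is subluminal, that the scalar has a positive squared mass, and that the final de Sitter state is an attractor. A model whose matter sector is solved in closed form illustrates the results.
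\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

General Relativity (GR), supplemented by cold dark matter and a cosmological constant, gives a very accurate account of the expansion of the universe \cite{Planck}. Since the origin of both ingredients is unknown, many extensions of the theory have been proposed. Any of them faces two elementary tests. It must admit an expansion history close to that of the $\Lambda$CDM model, and this solution must survive small perturbations.

One such extension is Energy-Momentum-Squared gravity (EMSG), whose Lagrangian $f(R,\mathbf{T}^2)$ depends on the Ricci scalar and on $\mathbf{T}^2\equiv T_{\mu\nu}T^{\mu\nu}$ \cite{Katirci,Roshan} (see \cite{Review} for a review). Exact solutions and phase portraits are known for several choices of $f$ \cite{Board,Scale,Bahamonde,Marciu}. The matter energy-momentum tensor is in general not conserved. In the thermodynamics of open systems \cite{Prigogine,Calvao}, a non-conservation of this kind can be read as particle creation \cite{Harko,Pinto}.

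This interpretation was developed for EMSG by Cipriano, Harko, Lobo, Pinto and Rosa \cite{Cipriano}. Working with two scalar fields and a potential $V(\phi,\psi)$, they derived the creation rate $\Gamma$, found de Sitter solutions with constant $\Gamma>0$, and integrated two models numerically. With parameters chosen by hand, these models approximate the observed Hubble function at low redshift. Their stability was not examined, and it was left open whether the agreement can extend over the whole cosmic history.

Perturbations have since been studied for the family $f=R+\eta(\mathbf{T}^2)^n$. Dunsby, Caldis and Bittencourt \cite{DCB} derived the covariant perturbation equations and the effective sound speed, and the growth of structure was compared with data in \cite{Growth}. These works rewrite the theory as GR with an effective fluid, which is possible when $f-R$ depends on matter alone \cite{Akarsu}. They do not cover a dynamical $f_R$ or a mixed dependence on $R$ and $\mathbf{T}^2$, and they do not address the creation rate. Separately, the exact $\Lambda$CDM expansion has been reconstructed in $f(R)$ gravity with conserved matter \cite{NO,Song,Dunsby,He,Galanti}.

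In this context, we treat all potentials at once and obtain two results that, to our knowledge, are new. The first is a sharp upper bound on the creation rate, Eq.~\eqref{bound}, in which the potential does not appear. The second is a necessary and sufficient condition, Eq.~\eqref{iff}, for a creation history to occur in a stable model with exactly the $\Lambda$CDM expansion. The approximate low-redshift agreement of \cite{Cipriano} is thereby replaced by exact agreement at every redshift, and the creation rates $0<\Gamma<3H$ that allow it are completely identified. All the results are analytical.

The plan of the paper is the following. Section~\ref{sec:theory} presents the field and fluid equations, and Sec.~\ref{sec:thermo} derives a balance law for the creation rate. Section~\ref{sec:cosmo} contains the perturbation analysis and the bound. In Sec.~\ref{sec:models} we treat the de Sitter solutions, classify the $\Lambda$CDM cosmologies and give an explicit model. We discuss the results and their limits in Sec.~\ref{sec:concl}.

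\section{Theory and framework}\label{sec:theory}

\subsection{Geometrical and scalar-tensor representations}

With signature $(-,+,+,+)$, $c=1$ and $\kappa^2=8\pi G$, the action of EMSG is
\begin{equation}
S=\int\sqrt{-g}\left[\frac{f(R,\mathbf{T}^2)}{2\kappa^2}+\mathcal{L}_m\right]d^4x .
\end{equation}
When the Hessian of $f$ is non-degenerate, one may introduce $\phi=f_R$, $\psi=f_{\mathbf{T}^2}$ and the Legendre transform $V=\phi R+\psi\mathbf{T}^2-f$. The field equations are then \cite{Cipriano}
\begin{align}
&\phi G_{\mu\nu}+\tfrac12 g_{\mu\nu}V-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\phi\nonumber\\
&\qquad=\kappa^2T_{\mu\nu}-\psi\left(\Theta_{\mu\nu}-\tfrac12 g_{\mu\nu}\mathbf{T}^2\right),\label{field}\\
&V_\phi=R,\qquad V_\psi=\mathbf{T}^2 .\label{aux}
\end{align}
For a perfect fluid, $T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu}$, we use the same prescription as \cite{Cipriano,DCB,Growth},
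\begin{equation}
\Theta_{\mu\nu}=-(\rho+p)(\rho+3p)u_\mu u_\nu .\label{Theta}
\end{equation}
It corresponds to $\mathcal{L}_m=p$ with the second metric derivative of $\mathcal{L}_m$ omitted. That derivative does not vanish in general \cite{Akarsu}, so we take Eqs.~\eqref{field}--\eqref{Theta} as the definition of the theory.

We assume throughout that $\rho>0$, $\phi>0$, and $p=w\rho$ with constant $0\le w<1$. The potential is any smooth function with $V_{\psi\psi}\neq0$. Since the Hessians of $V$ and $f$ are inverse to each other, this means $f_{RR}\ne0$ whenever $f$ exists. We call the potential additive if $V=V_1(\phi)+V_2(\psi)$.

\subsection{Fluid equations}

Let us define
\begin{equation}
y=\frac{\psi\rho}{\kappa^2},\quad A=(1+w)(1+3w),\quad B=1+3w^2 .
\end{equation}
The equation $V_\psi=B\rho^2$ determines $\psi$, and hence $y$, locally as a function of $(\phi,\rho)$, with
\begin{equation}
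\rho\,y_\rho=y+\frac{2B\rho^3}{\kappa^2V_{\psi\psi}} .
\end{equation}
We will also need the combinations
\begin{gather}
E=1+w+Ay,\qquad C=w+By,\nonumber\\
D=1+4wy+A\rho\,y_\rho .\label{CDE}
\end{gather}
Equation~\eqref{field} now reads
\begin{equation}
\phi G_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\phi=\kappa^2(\rho E\,u_\mu u_\nu+Pg_{\mu\nu}),\label{field2}
\end{equation}
where $P=w\rho+(B\psi\rho^2-V)/2\kappa^2$. Thus $\rho E$ is the inertial mass density of the source.

The divergence of the left-hand side of Eq.~\eqref{field2} is $-\frac12R\nabla_\nu\phi$. On the other hand, Eq.~\eqref{aux} gives $dP=C\,d\rho-R\,d\phi/2\kappa^2$. The curvature terms cancel, and we are left with
\begin{equation}
\nabla^\mu(\rho E\,u_\mu u_\nu)+C\,\nabla_\nu\rho=0 .\label{div}
\end{equation}
We denote $u^\mu\nabla_\mu$ by an overdot, the expansion by $\theta=\nabla_\mu u^\mu$, and the derivative projected orthogonally to $u^\mu$ by $\tilde\nabla_\mu$. Since $E-C=1+4wy$, the two projections of Eq.~\eqref{div} are
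\begin{align}
(1+4wy)\frac{\dot\rho}{\rho}+A\dot y+E\theta&=0,\label{energy}\\
E\,\dot u_\mu+C\,\tilde\nabla_\mu\ln\rho&=0 .\label{euler}
\end{align}
After expanding $\dot y$, the first of these becomes
\begin{equation}
D\,\frac{\dot\rho}{\rho}+Ay_\phi\dot\phi+E\theta=0 .\label{energy2}
\end{equation}

\section{Thermodynamics of open systems}\label{sec:thermo}

In an open system the particle number density obeys $\nabla_\mu(nu^\mu)=n\Gamma$. If the entropy per particle is constant, the first law gives \cite{Prigogine,Calvao}
\begin{equation}
\Gamma=\theta+\frac{\dot\rho}{\rho+p},\qquad p_c=-(\rho+p)\frac{\Gamma}{\theta},\label{Gamma}
\end{equation}
where $p_c$ is the creation pressure. Let $\tau$ be the proper time along a flow line and $\mathcal V$ the volume of a fluid element, so that $\dot{\mathcal V}=\theta\mathcal V$. Both the particle number $N=n\mathcal V$ and the entropy of the element are proportional to $\exp\int\Gamma d\tau$. The second law therefore requires $\Gamma\ge0$.

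We substitute $\dot\rho/\rho=(1+w)(\Gamma-\theta)$ into Eq.~\eqref{energy} and divide by $1+w$, which yields
\begin{equation}
(1+4wy)\Gamma=-(1+3w)\dot y-(1-w)\theta y .
\end{equation}
With $\nu=(1-w)/(1+3w)>0$, this is the balance law
\begin{equation}
(1+4wy)\,\Gamma\,\mathcal V^{\nu}=-(1+3w)\frac{d}{d\tau}\left(y\mathcal V^{\nu}\right).\label{balance}
\end{equation}
It holds in any spacetime and for any potential. For homogeneous dust it reduces to $\Gamma=-\dot y-3Hy$, a form already noted in \cite{Cipriano}.

Equation~\eqref{balance} shows that $y\mathcal V^\nu$ acts as a reservoir which is depleted as particles are created. The background equations allow this reservoir to become arbitrarily negative. We show next that the perturbations do not.

\section{Cosmological equations}\label{sec:cosmo}

We consider a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) background with scale factor $a(t)$, for which $\theta=3H$ and $\mathcal V=a^3$. For dust, Eq.~\eqref{field2} gives
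\begin{align}
3\phi H^2+3H\dot\phi&=\kappa^2\rho+\tfrac12\psi\rho^2+\tfrac12V,\label{F1}\\
\ddot\phi-H\dot\phi+2\dot H\phi&=-\kappa^2\rho(1+y).\label{F2}
\end{align}
These two equations will be used in Sec.~\ref{sec:models}. In the rest of this section $w$ is kept general.

\subsection{Scalar perturbations}\label{sec:pert}

We contract Eq.~\eqref{field2} with $u^\mu u^\nu$ to eliminate $R_{\mu\nu}u^\mu u^\nu$ from the Raychaudhuri equation, and we also take its trace. Up to terms of second order about the FLRW background, the results are
\begin{align}
\dot\theta&=\nabla_\mu\dot u^\mu-\frac{\theta^2}{3}-\frac{\tilde\nabla^2\phi-\theta\dot\phi}{\phi}+S_1,\label{ray}\\
\ddot\phi&=\tilde\nabla^2\phi-\theta\dot\phi-S_2,\label{KG}
\end{align}
where
\begin{align}
S_1&=\tfrac12V_\phi-\kappa^2(\rho E-P)/\phi,\nonumber\\
S_2&=\tfrac13\left[\phi V_\phi+\kappa^2(4P-\rho E)\right]\label{S2}
\end{align}
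depend on $(\phi,\rho)$ but not on their derivatives.

Let $D$ and $E$ be nonzero on an interval $[t_1,t_2]$. We take a scalar mode of comoving wavenumber $k\neq0$ on the slices orthogonal to $u^\mu$, with lapse $1+\Phi$, and define
\begin{equation}
X=\begin{pmatrix}\delta\rho/\rho\\ \delta\phi\end{pmatrix},\qquad
\Pi=\begin{pmatrix}\delta(\dot\rho/\rho)\\ \delta(\dot\phi)\end{pmatrix}.
\end{equation}
On these slices $\dot u_i=\partial_i\Phi$, and any scalar $s$ satisfies $\delta(\dot s)=\partial_t\delta s-\Phi\dot s$. Equation~\eqref{euler} gives $\Phi=-CX_1/E$. Equation~\eqref{energy2} gives
\begin{equation}
D\Pi_1+Ay_\phi\Pi_2+E\,\delta\theta=\text{terms linear in }X ,\label{dtheta}
\end{equation}
while Eqs.~\eqref{ray} and \eqref{KG} become
\begin{align}
\partial_t\delta\theta&=\frac{k^2}{a^2}\left(\frac CE X_1+\frac{X_2}{\phi}\right)+\dots,\\
\partial_t\Pi_2&=-\frac{k^2}{a^2}X_2+\dots .
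\end{align}
All the terms not displayed are linear in $X$, $\Pi$ and $\delta\theta$, with coefficients independent of $k$. Eliminating $\delta\theta$ by means of Eq.~\eqref{dtheta}, we obtain the closed system
\begin{align}
\partial_tX&=\Pi+\mathsf L_1X,\nonumber\\
\partial_t\Pi&=-\frac{k^2}{a^2}\mathsf S X+\mathsf L_2X+\mathsf L_3\Pi,\label{system}
\end{align}
where the matrices $\mathsf L_i(t)$ do not depend on $k$, and
\begin{equation}
\mathsf S=\begin{pmatrix}c_s^2&\;(E/\phi-Ay_\phi)/D\\0&1\end{pmatrix},\qquad c_s^2=\frac CD .\label{cs}
\end{equation}
No quasi-static approximation has been made. The initial values of $X$ and $\Pi$ are free, because the Hamiltonian and momentum constraints only fix the spatial curvature and the shear of the slice.

The matrix $\mathsf S$ is triangular. Hence the scalar mode propagates at the speed of light and the fluid mode at the speed $c_s$, however strongly they are coupled. For $y\propto\rho^{2n-1}$, the ratio $C/D$ reproduces the sound speed found in \cite{DCB}.

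Suppose that $c_s^2<0$ on $[t_1,t_2]$. The vector $Y=(kX/a,\Pi)$ obeys $\partial_tY=[k\mathsf K(t)+O(1)]Y$, where $\mathsf K$ has the four distinct eigenvalues $\pm i/a$ and $\pm\lambda$, with $\lambda=|c_s|/a$. A smooth change of basis $Y\to Z$, independent of $k$, diagonalizes $\mathsf K$. Let $Z_1$ be the component belonging to $+\lambda$, and set $Q=|Z_1|^2-\sum_{j>1}|Z_j|^2$. For large $k$, and as long as $Q>0$, we have
\begin{equation}
\partial_tQ\ge2k\lambda|Z_1|^2-c_0|Z|^2\ge2(k\lambda-c_0)Q,
\end{equation}
with $c_0$ independent of $k$. Initial data with $Q>0$ are therefore amplified at least by a constant times
\begin{equation}
\exp\left(k\int_{t_1}^{t_2}\frac{|c_s|}{a}\,dt\right).\label{growth}
\end{equation}
This factor outgrows every power of $k$, so the linearized initial value problem is ill posed. If instead $0<c_s^2<1$, the eigenvalues are distinct and imaginary, and the same change of basis bounds the amplification uniformly in $k$.

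\subsection{Stable and regular states}\label{sec:regular}

We call a state $(\phi,\rho)$ \emph{stable} if $c_s^2\ge0$. This is the usual local condition against gradient instabilities, familiar for instance from unified dark matter models \cite{Sandvik}. Admitting the marginal case $c_s^2=0$ only strengthens the bound below.

The evolution equation \eqref{energy2} is singular at $D=0$, and this locus divides the states into two branches. We call a state \emph{regular} if $D>0$. This is the branch of GR, where $D=1$. A regular and stable state has $C\ge0$, that is,
\begin{equation}
y\ge-\frac wB,\qquad 1+4wy\ge\frac{1-w^2}{B}>0 .\label{ymin}
\end{equation}
Its inertia $E=C+1+4wy$ is then automatically positive.

To see why the other branch is set aside, consider stable dust with $D<0$ and $E>0$, so that $-1<y\le0$. By Eq.~\eqref{energy2}, a compression at fixed $\phi$ \emph{lowers} its density. Equation~\eqref{energy} then gives $-(1+y)\,d\ln\mathcal V<dy$, and hence
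\begin{equation}
\frac{\mathcal V_1}{\mathcal V_2}<\frac{1+y_2}{1+y_1}\le\frac1{1+y_1}.\label{inverted}
\end{equation}
Such matter leaves the stable domain after a finite compression, of relative size about $|y_1|$ at most when the coupling is weak.

For additive potentials $y$ does not depend on $\phi$, and Eq.~\eqref{inverted} applies to every solution followed backwards in time. A stable dust solution with $D\ne0$ and $E>0$ that extends to $a\to0$ must then be regular. For other potentials, regularity is an assumption of our results.

\subsection{Bound on the creation rate}

Consider a flow line that is regular and stable for $\tau_1\le\tau\le\tau_2$, with $\Gamma\ge0$. We integrate Eq.~\eqref{balance}, using the second inequality of Eq.~\eqref{ymin} on its left-hand side and the first at the endpoint $\tau_2$. This gives
\begin{equation}
\frac{1-w^2}{B}\int_{\tau_1}^{\tau_2}\!\Gamma\mathcal V^\nu d\tau\le(1+3w)\left(y_1\mathcal V_1^\nu+\frac wB\mathcal V_2^\nu\right).
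\end{equation}
Rearranging, we arrive at our first main result. \emph{For every potential, and along every regular and stable flow line with $\Gamma\ge0$,}
\begin{equation}
\nu\!\int_{\tau_1}^{\tau_2}\!\Gamma\left(\frac{\mathcal V}{\mathcal V_2}\right)^{\!\nu}d\tau\le\frac{w}{1+w}+\frac{By_1}{1+w}\left(\frac{\mathcal V_1}{\mathcal V_2}\right)^{\!\nu}.\label{bound}
\end{equation}
No symmetry of the spacetime is required. Since only Eq.~\eqref{div} was used, the bound also holds for $f=R+F(\mathbf T^2)$, and in the presence of other conserved species that do not enter $\mathbf T^2$.

The bound cannot be improved. For $w>0$, the potential $V=V_1(\phi)-\kappa^4w^2/(B\psi)$ with $\psi<0$ gives $y=-w/B$, $D>0$, $c_s^2=0$ and $\Gamma=w\theta/(1+w)$, so that equality holds. For dust, the ratio of the two sides is $1-y_2\mathcal V_2/(y_1\mathcal V_1)$. It tends to one as $\tau_2\to\infty$ for the solutions with $\beta=0$ constructed in Sec.~\ref{sec:LCDM}.

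In an expanding universe, the left-hand side of Eq.~\eqref{bound} is the integral of $\Gamma/\theta$ against the weight $d(\mathcal V/\mathcal V_2)^\nu$. Three consequences follow.

(i) If $y$ stays bounded as $\mathcal V_1\to0$, the weighted mean of $\Gamma/\theta$ is at most $w/(1+w)$. By Eq.~\eqref{Gamma}, the mean of $(p+p_c)/\rho$ is then non-negative, so the creation pressure can at most cancel the ordinary pressure on average. For dust, $\Gamma$ vanishes identically.

(ii) If the expansion continues to $\mathcal V\to\infty$, then, whatever the initial data,
\begin{equation}
\liminf\frac\Gamma\theta\le\frac w{1+w}.\label{liminf}
\end{equation}

(iii) For FLRW dust, $ya^3$ is non-negative and decreases at the rate $\Gamma a^3$. Hence $a^3(t)\int_t^{t_0}\Gamma dt'\le y_1a_1^3$ for $t_1\le t\le t_0$, where $t_0$ is the present time. In terms of the redshift,
\begin{equation}
\ln\frac{N(0)}{N(z)}\le y(z_1)\left(\frac{1+z}{1+z_1}\right)^3,\quad 0\le z\le z_1 .\label{redshift}
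\end{equation}
Suppose, for example, that $\rho$ made up at least half of the inertial density $\rho(1+y)$ at $z_1=1090$. The fractional increase of the particle number since $z=2$ is then below $2.1\times10^{-8}$.

\section{Cosmological models}\label{sec:models}

From now on we consider dust, for which
\begin{equation}
\Gamma=-\dot y-3Hy,\qquad D=1+\rho y_\rho,\qquad c_s^2=\frac yD .\label{dust}
\end{equation}

\subsection{The de Sitter solutions}

By Eq.~\eqref{liminf}, no potential admits a regular and stable de Sitter solution with constant $\Gamma>0$ for all future times.

The solution with varying density found in \cite{Cipriano} illustrates this. Its potential is $V=12H_0^2\phi-\alpha^2/\psi$, with $\psi\rho=-\alpha<0$ and $\Gamma=3\alpha H_0/\kappa^2$. Here $y$ is constant and $D=1$, so that
\begin{equation}
c_s^2=-\frac{\alpha}{\kappa^2}=-\frac{\Gamma}{3H_0}<0 .
\end{equation}
The solution suffers from the instability \eqref{growth} for every positive creation rate. The constant-density solution of \cite{Cipriano} has $V_{\psi\psi}=0$ and lies outside our assumptions. Its matter sector is a degenerate limit of the model of Sec.~\ref{sec:BI}.

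\subsection{Models with the exact $\Lambda$CDM expansion}\label{sec:LCDM}

We now prescribe the Hubble function of the $\Lambda$CDM model, which served as the reference in \cite{Cipriano},
\begin{equation}
H^2=H_\Lambda^2(1+x),\qquad x=\frac{\Omega_m}{\Omega_\Lambda}(1+z)^3,\label{LCDM}
\end{equation}
where $H_\Lambda^2=\Omega_\Lambda H_0^2$. The Big Bang is at $x\to\infty$ and the infinite future at $x\to0$. We have $\dot x=-3Hx$, $2\dot H=-3H_\Lambda^2x$ and $R=3H_\Lambda^2(4+x)$.

We also prescribe a smooth creation history
\begin{equation}
\Gamma=3H\gamma(x),\qquad0<\gamma<1,\label{gamma}
\end{equation}
so that the particle number grows while the density decreases. With a prime denoting $d/dx$, Eqs.~\eqref{Gamma} and \eqref{dust} become
\begin{equation}
\frac{x\rho'}{\rho}=1-\gamma,\qquad\left(\frac yx\right)'=\frac{\gamma}{x^2}.\label{rhoy}
\end{equation}
It is convenient to introduce the ratio of the inertial density to the matter density of the $\Lambda$CDM model,
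\begin{equation}
M=\frac{\kappa^2\rho(1+y)}{3H_\Lambda^2x},\qquad\frac{xM'}{M}=\frac{(1-\gamma)y}{1+y},\label{M}
\end{equation}
where the second relation follows from Eq.~\eqref{rhoy}. Equation~\eqref{F2} turns into
\begin{equation}
3x(1+x)\phi''+\left(4+\tfrac{11}{2}x\right)\phi'=\phi-M,
\end{equation}
or, in self-adjoint form,
\begin{gather}
(\xi\phi')'=\eta\,(\phi-M),\label{SL}\\
\xi=x^{4/3}\sqrt{1+x},\qquad\eta=\frac{x^{1/3}}{3\sqrt{1+x}}.\nonumber
\end{gather}

One property of this equation will be used repeatedly. At large $x$ we have $\int^x\eta\sim\frac25x^{5/6}$ and $\xi\sim x^{11/6}$. Two integrations then show that, for any constant $\epsilon>0$,
\begin{equation}
\phi-M\le-\epsilon\ \text{ for all large }x\ \Longrightarrow\ \phi\to-\infty .\label{blow}
\end{equation}

\subsubsection{Necessary conditions}

Assume that some potential, additive or not, has a regular and stable solution obeying Eqs.~\eqref{LCDM} and \eqref{gamma} for all $x>0$, with $\phi$ positive and bounded. Since $y\ge0$, Eq.~\eqref{rhoy} gives $\int_0^1\gamma\,x^{-2}dx\le y(1)$.

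In particular $y(1)>0$. As $y/x$ increases, $y/(1+y)$ is bounded away from zero for $x\ge1$. If $\int_1^\infty(1-\gamma)\,dx/x$ were divergent, Eq.~\eqref{M} would give $M\to\infty$. Because $\phi$ is bounded, Eq.~\eqref{blow} would then lead to a contradiction. Therefore
\begin{equation}
\int_0^1\frac{\gamma}{x^2}\,dx<\infty,\qquad\int_1^\infty\frac{1-\gamma}{x}\,dx<\infty .\label{cond}
\end{equation}
We now show by construction that these conditions are also sufficient.

\subsubsection{The matter sector}

Let Eq.~\eqref{cond} hold. For any constant $\beta\ge0$, we solve Eq.~\eqref{rhoy} by
\begin{align}
y&=x\left[\beta+\int_0^x\frac{\gamma(s)}{s^2}\,ds\right]>0,\label{ysol}\\
\rho&=\rho_*\exp\left[-\int_x^\infty\frac{1-\gamma(s)}{s}\,ds\right].\label{rhosol}
\end{align}
The field $\psi=\kappa^2y/\rho$ satisfies $x\psi'/\psi=\gamma(1+y)/y>0$. It can thus be used as a coordinate along the solution, and
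\begin{equation}
V_2(\psi(x))=\int_1^x\rho^2\psi'\,ds\label{V2}
\end{equation}
defines a smooth function with $dV_2/d\psi=\rho^2$. Its second derivative is $2\rho\rho'/\psi'>0$.

For an additive potential $y$ depends on $\rho$ alone, so that $\rho y_\rho=\rho y'/\rho'=(y+\gamma)/(1-\gamma)$. Consequently,
\begin{equation}
D=\frac{1+y}{1-\gamma}>0,\qquad0<c_s^2=\frac{(1-\gamma)y}{1+y}<1 .\label{cssol}
\end{equation}
The matter sector is regular, stable and subluminal.

Comparison with Eq.~\eqref{M} shows that $xM'/M=c_s^2>0$. The integral
\begin{equation}
I=\int_0^\infty c_s^2\,\frac{dx}{x}\label{I}
\end{equation}
converges, because $c_s^2<y=O(x)$ at small $x$ and $c_s^2<1-\gamma$ at large $x$. We fix $\rho_*$ by requiring $M(\infty)=1$. Then $M$ increases strictly from $M_0=e^{-I}$ to $1$.

\subsubsection{The scalar field $\phi$}

The homogeneous part of Eq.~\eqref{SL} is of the hypergeometric type met in $f(R)$ reconstructions \cite{NO,Dunsby,He}. With $\sigma_\pm=(5\pm\sqrt{73})/12$, two solutions are
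\begin{align}
v_1&={}_2F_1\!\left(\sigma_+,\sigma_-;\tfrac43;-x\right),\\
v_2&=x^{-\sigma_+}{}_2F_1\!\left(\sigma_+,\sigma_+-\tfrac13;1+\sigma_+-\sigma_-;-\tfrac1x\right).\nonumber
\end{align}
The quantity $\xi v_1'$ vanishes at $x=0$, and $\xi v_2'=O(x^{\sigma_-})$ vanishes at infinity. Hence
\begin{equation}
\xi v_1'=\int_0^x\eta v_1\,ds,\qquad\xi v_2'=-\int_x^\infty\eta v_2\,ds .
\end{equation}
Each function is positive near its own endpoint and, by these relations, grows away from it. Both are thus positive for all $x>0$. The constant $\mathcal W=\xi(v_1'v_2-v_1v_2')$ can be written as
\begin{equation}
\mathcal W=v_2\int_0^x\eta v_1\,ds+v_1\int_x^\infty\eta v_2\,ds>0 .\label{W}
\end{equation}
Direct differentiation shows that Eq.~\eqref{SL} is solved by
\begin{equation}
\phi=\frac{v_2}{\mathcal W}\int_0^x\eta v_1M\,ds+\frac{v_1}{\mathcal W}\int_x^\infty\eta v_2M\,ds .\label{phisol}
\end{equation}
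By Eq.~\eqref{W}, this is an average of $M$ with a positive weight, so that
\begin{equation}
e^{-I}<\phi<1 .\label{phibound}
\end{equation}

The right-hand side of Eq.~\eqref{SL} is integrable at $x=0$, so $\xi\phi'$ has a limit there. A nonzero limit would make $\phi$ diverge as $x^{-1/3}$. We conclude that
\begin{equation}
\xi\phi'=\int_0^x\eta\,(\phi-M)\,ds .\label{first}
\end{equation}

Let us prove that $\phi'>0$ everywhere. Suppose that $\phi'(x_0)\le0$ at some $x_0>0$. There are two cases.

If $\phi(x_0)\le M(x_0)$, then $\phi-M<0$ just to the right of $x_0$, because $M'>0$. As long as this inequality holds, $\xi\phi'$ decreases, so $\phi'<0$ and $\phi-M$ keeps decreasing. The inequality therefore persists for all larger $x$, and Eq.~\eqref{blow} contradicts Eq.~\eqref{phibound}.

If $\phi(x_0)>M(x_0)$, we move to the left of $x_0$. As long as $\phi-M>0$, Eq.~\eqref{SL} gives $\xi\phi'<0$, so $\phi-M$ grows as $x$ decreases. Thus $\phi>M$ on the whole of $(0,x_0]$. Equation~\eqref{first} then gives $\phi'(x_0)>0$, which is again a contradiction.

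Hence $\phi$ is strictly increasing. Its limit at the Big Bang is $\phi(\infty)=1$, since a smaller value is excluded by Eq.~\eqref{blow}.

\subsubsection{The potential and its stability}

Since $\phi'>0$, the formula
\begin{equation}
V_1(\phi(x))=V_0+3H_\Lambda^2\int_1^x(4+s)\,\phi'\,ds\label{V1}
\end{equation}
defines a smooth function. The potential $V=V_1+V_2$ satisfies both of Eqs.~\eqref{aux}, and $V_{\phi\phi}=3H_\Lambda^2/\phi'>0$. Its Hessian is positive definite, so the function $f(R,\mathbf T^2)$ exists. It obeys the Dolgov-Kawasaki condition $f_{RR}>0$ \cite{DK}.

It remains to check Eq.~\eqref{F1}. Let $\mathcal C$ be its left-hand side minus its right-hand side. Using $\dot V=R\dot\phi+\rho^2\dot\psi$ and $R=6\dot H+12H^2$, we find
\begin{equation}
\dot{\mathcal C}=3H(\ddot\phi-H\dot\phi+2\dot H\phi)-\kappa^2(\dot\rho+\rho\dot y),
\end{equation}
which vanishes by Eqs.~\eqref{F2} and \eqref{rhoy}. One choice of the constant $V_0$ gives $\mathcal C=0$, and all the field equations are then satisfied.

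The squared mass of the scalar, read off from Eqs.~\eqref{KG} and \eqref{S2}, is
\begin{equation}
m_\phi^2=\frac{\phi V_{\phi\phi}-V_\phi}{3}=\frac R3\left[\frac{\phi}{(4+x)\phi'}-1\right].
\end{equation}
To estimate it, we note the identity
\begin{equation}
\left(\frac{\xi}{4+x}\right)'=\eta\,\frac{16+23x+\frac52x^2}{(4+x)^2}\ge\eta ,
\end{equation}
which implies $\int_0^x\eta\,ds\le\xi/(4+x)$. In Eq.~\eqref{first} we have $\phi(s)-M(s)\le\phi(x)-M_0$. It follows that $(4+x)\phi'\le\phi-M_0$, and therefore
\begin{equation}
m_\phi^2\ge\frac R3\,\frac{M_0}{\phi-M_0}>\frac{R}{3(e^I-1)}>0 .\label{mass}
\end{equation}

Finally, we consider the de Sitter endpoint. For $x\le1$, Eqs.~\eqref{W} and \eqref{phisol} give $\phi-M_0\ge\mathcal W^{-1}\int_1^\infty\eta v_2(M-M_0)\,ds$, so that $\phi(0)>M_0$. By Eq.~\eqref{first}, $\phi'$ tends to $[\phi(0)-M_0]/4>0$. Thus $V_1$ is of class $C^2$ up to $\phi(0)$, and we continue it to smaller $\phi$ by its quadratic Taylor polynomial.

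Take any nearby flat FLRW solution of this potential, and write its density as $\rho(\chi)$, where $\rho(\cdot)$ is the function \eqref{rhosol}. Equation~\eqref{energy2} gives $\dot\chi=-3H\chi$. Matter enters Eqs.~\eqref{F1} and \eqref{KG} only through $\kappa^2\rho(1+y)$ and $\psi\rho^2-V_2$. The derivatives of these quantities with respect to $\chi$ are $3H_\Lambda^2M(1+c_s^2)$ and $6H_\Lambda^2Mc_s^2$, both continuous at $\chi=0$.

With $H$ determined by Eq.~\eqref{F1}, the variables $(\phi,\dot\phi,\chi)$ therefore obey a $C^1$ system with the fixed point $(\phi(0),0,0)$. Its eigenvalues are $-3H_\Lambda$ and the two roots of
\begin{equation}
\lambda^2+3H_\Lambda\lambda+m_\phi^2=0 .
\end{equation}
By Eq.~\eqref{mass}, all three have negative real parts. The de Sitter state is asymptotically stable among the flat FLRW solutions.

\subsubsection{Classification of the creation histories}

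Written in cosmic time, with the Big Bang at $t=0$, the conditions \eqref{cond} give our second main result.

\emph{Let $0<\Gamma<3H$ be a smooth creation history for dust. There is a potential with a regular and stable solution that has this creation rate, a positive and bounded $\phi$, and the $\Lambda$CDM Hubble function at all times, if and only if}
\begin{equation}
\int_0^{t_0}(3H-\Gamma)\,dt<\infty,\qquad\int_{t_0}^\infty\Gamma a^3\,dt<\infty .\label{iff}
\end{equation}
\emph{In that case the potential may be taken to be the sum of Eqs.~\eqref{V2} and \eqref{V1}. The solution then has $0<c_s^2<1$ and $f_{RR}>0$, obeys Eqs.~\eqref{phibound} and \eqref{mass} at all times, and ends on a de Sitter attractor.}

The first condition says that creation begins at the steady-state rate $3H$, in the sense that $\rho$ tends to a finite maximum at the Big Bang. The second says that the reservoir $ya^3$ is never overdrawn.

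\subsection{A model with a closed-form matter sector}\label{sec:BI}

A limiting density suggests a square-root Lagrangian, in analogy with the limiting field of Born-Infeld electrodynamics \cite{BI}. For constants $b,\rho_*>0$, we take
\begin{equation}
V=V_1(\phi)+\rho_*^2\,\psi+\frac{\kappa^4b^2}{\psi},\qquad\psi>\frac{\kappa^2b}{\rho_*}.
\end{equation}
If $F(R)$ is the Legendre transform of $V_1$, this corresponds to
\begin{equation}
f=F(R)-2\kappa^2b\sqrt{\rho_*^2-\mathbf T^2}.
\end{equation}
The equation $V_\psi=\rho^2$ gives
\begin{equation}
\rho=\frac{\rho_*\,y}{\sqrt{y^2+b^2}},\qquad D=1+y+\frac{y^3}{b^2},
\end{equation}
with $y>0$. From $\gamma=1-(1+y)/D$ and $c_s^2=y/D$ we obtain
\begin{equation}
\gamma=\frac{y^3}{y^3+b^2(1+y)},\qquad c_s^2=\frac{b^2y}{y^3+b^2(1+y)} .
\end{equation}
The relation $xy'=y+\gamma$ can be integrated by partial fractions, with the result
\begin{equation}
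x=x_*\,y\left[\frac{(1+y)\,e^{-b\arctan(y/b)}}{\sqrt{y^2+b^2}}\right]^{1/(1+b^2)} .
\end{equation}
The normalization $M(\infty)=1$ fixes
\begin{equation}
x_*=\frac{\kappa^2\rho_*}{3H_\Lambda^2}\exp\left[\frac{\pi b}{2(1+b^2)}\right].
\end{equation}

The ratio $x/y$ tends to a positive constant at both ends of the evolution. Hence $\gamma=O(x^3)$ in the future and $1-\gamma=O(x^{-2})$ in the past, and both conditions \eqref{cond} hold. Equations~\eqref{phisol} and \eqref{V1} then give $V_1$ by quadrature.

The inequalities $c_s^2<y$ and $c_s^2<b^2/y^2$ imply $c_s^2<b^{2/3}$. Moreover,
\begin{equation}
I=\int_0^{\rho_*}\!\frac{y}{1+y}\frac{d\rho}{\rho}<\int_0^{\rho_*}\!\frac{b\,d\rho}{\sqrt{\rho_*^2-\rho^2}}=\frac{\pi b}{2}.
\end{equation}
Over the entire history we therefore have
\begin{gather}
0<c_s^2<b^{2/3},\qquad0<1-\phi<\frac{\pi b}{2},\nonumber\\
m_\phi^2>\frac{R}{3(e^{\pi b/2}-1)} .
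\end{gather}

For instance, let $b=10^{-12}$ and choose $\rho_*$ so that $y=1$ today. Then $c_s^2<10^{-8}$, $1-\phi<1.6\times10^{-12}$ and $m_\phi^2>2\times10^{11}R$ at all times. Up to the present $1-\gamma<2b^2$, so the particle number has grown by a factor of almost exactly $8$ since $z=1$. Creation at a rate of order $H$ is thus compatible with an arbitrarily cold fluid and an arbitrarily small variation of $\phi$.

\subsection{Comparison with earlier models}

The two numerical models of \cite{Cipriano} can now be assessed without integrating them. In the dimensionless density $r$ and field $\Psi$ used there, $y=r\Psi/3$.

Model I, with the exponents used in that work, has $V_2\propto\psi^3$ and $\psi>0$. Then $y\propto\rho^2$, $D=1+2y$, and
\begin{equation}
\gamma=c_s^2=\frac{y}{1+2y}<\frac12 .
\end{equation}
Its matter sector is stable, but it violates the first condition in Eq.~\eqref{iff}. No choice of $V_1(\phi)$ or of initial data can make it follow Eq.~\eqref{LCDM} at all redshifts with a bounded positive $\phi$.

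Model II, with the quoted parameters, has $\Psi=(r^2-0.01)/0.008$, up to a negligible dependence on $\phi$. The quoted present value $r=0.03$ gives $y\simeq-0.011$ and $D\simeq0.99$. Hence $c_s^2\simeq-0.011$, and this solution is unstable today.

Lastly, the phenomenological creation model of Lima, Jesus and Oliveira \cite{LJO} reproduces Eq.~\eqref{LCDM} within GR by means of the rate $\gamma=1/(1+x)$. This rate violates both conditions \eqref{cond}. The failure of the first of them already shows that it cannot arise from a regular and stable solution of EMSG.

\section{Summary and Discussion}\label{sec:concl}

In this paper we have studied matter creation in scalar-tensor $f(R,\mathbf T^2)$ gravity without choosing a potential in advance. The same quantity, $y=\psi\rho/\kappa^2$, controls both the creation rate and the pressure response of the fluid. Creating particles lowers $y\mathcal V^\nu$, while stability on the regular branch bounds $y$ from below. Together these facts give the sharp inequality \eqref{bound}. We then found all the histories $0<\Gamma<3H$ that stable models with bounded $\phi$ can combine with the exact $\Lambda$CDM expansion, and we constructed a potential for each of them.

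For dust, the results leave two possibilities. If the particles carried most of the inertial mass at high redshift, Eq.~\eqref{redshift} makes later creation negligible. If creation is appreciable today, the matter era must have been driven by the coupling term $\psi\rho^2$, which is gradually converted into particles. The model of Sec.~\ref{sec:BI} realizes the second possibility. In it $\rho$ would have to be a dark component, since it never exceeds $\rho_*$. The scale of the late-time acceleration is an input of the construction, so the cosmological constant problem is not addressed.

Several limits of the analysis should be stated. First, the results concern the prescription \eqref{Theta}. For dust with $\mathcal L_m=-\rho$ one has instead $\Theta_{\mu\nu}=\rho^2(u_\mu u_\nu+g_{\mu\nu})$, and the steps leading to Eq.~\eqref{energy} give $(1-y)\Gamma=0$. The existence of creation thus depends on the prescription (see also \cite{Akarsu,Marciu}). Our treatment is at the level of a fluid, and it does not answer the microscopic objections raised in \cite{Lacombe}.

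Second, $\Gamma\ge0$ is a condition on solutions. The field equations are invariant under time reversal, and in the additive models $\Gamma=\gamma\theta$ changes sign in contracting regions. We have also not classified the solutions with $D<0$ of non-additive potentials, for which we have shown only the restriction \eqref{inverted}.

Third, the classification refers to the Hubble function \eqref{LCDM}, which omits radiation, although the bound \eqref{bound} does not depend on this. The stability properties we proved are the control of short-wavelength scalar modes, a positive squared mass for the scalar, and the homogeneous attractor. We have not computed the growth of structure or performed a fit to data.

Since the constructed models share the Hubble function of $\Lambda$CDM, they can be distinguished from it gravitationally only through effects such as the small sound speed and the variation of $\phi$. The system \eqref{system} provides a starting point for such tests.

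\end{document}
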